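\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{The Strong Functional Representation Lemma\\ with a Seed of Optimal Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strong functional representation lemma writes $Y$ as a function of $X$ and an independent seed $Z$ with $I(X;Z|Y)$ small, and bounds the size of the seed by about $\log(|\Xc||\Yc|)$ bits. We show that, whatever the input alphabet, $I(X;Z|Y)$ can be brought within $\e$ of its infimum by a seed with
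\[
H(Z)\le \log d+2\log(1/\e)+12,
\]
where $d\le|\Yc|$ is the largest number of outputs that one input can produce. The representation is exact. Hence every bound on $I(X;Z|Y)$, including the recent one with the optimal constant, holds up to $\e$ with a seed of this size. We prove that the entropy bound is optimal up to an additive constant for all $d\ge4$ and $0<\e\le1$, and that it remains optimal with $|\Yc|$ in place of $d$ when $|\Yc|\ge1+\e^{-2}$. A more general form covers every channel that admits a seed of finite entropy.
\end{abstract}

\section{Introduction}

A \emph{functional representation} of $(X,Y)$ consists of a random variable $Z$ independent of $X$, called the \emph{seed}, and a function $g$ with $Y=g(X,Z)$~\cite{egk}. Write $I=I(X;Y)$. Every representation satisfies
\begin{equation}\label{eq:id}
H(Y|Z)=I(X;Y,Z)=I+I(X;Z|Y).
\end{equation}
The infimum of $I(X;Z|Y)$ over representations is the \emph{excess functional information} $\Psi=\Psi(X\to Y)$. The strong functional representation lemma (SFRL) of Li and El Gamal~\cite[Theorem~1]{sfrl} makes two assertions: some representation has $I(X;Z|Y)\le\log(I+1)+4$, and for finite alphabets it can be chosen with
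\begin{equation}\label{eq:card}
|\Zc|\le|\Xc|(|\Yc|-1)+2 .
\end{equation}
In channel simulation, the first assertion bounds the communication and the second bounds the common randomness.

The second bound can be very large. Let $X$ be a uniformly random subset of $\{1,\dots,n\}$ and $Y$ a uniformly random element of $X$. An optimal seed is a random ordering, with $Y$ the first element of $X$ in that ordering. This takes $\log n!$ bits, and \eqref{eq:card} reduces it only to about $n+\log n$ bits. Yet $\log n$ bits suffice to describe $Y$. How much randomness does a nearly optimal representation need?

We determine the worst case up to an additive constant. If each input can produce at most $d$ outputs, then for every $0<\e\le1$ there is a representation with
\begin{equation}\label{eq:main}
I(X;Z|Y)\le\Psi+\e,\qquad H(Z)\le\log d+2\log(1/\e)+12 .
\end{equation}
The input $X$ is arbitrary and may be continuous. Conversely, for every $d\ge4$ and every such $\e$, there is a channel for which the first inequality forces $H(Z)\ge\log d+2\log(1/\e)-23$. For the random subset above, the answer is $\log n+2\log(1/\e)+O(1)$ whenever $n\ge\e^{-2}$.

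The first assertion of the SFRL goes back to Harsha {\it et al.}~\cite{harsha} and Braverman and Garg~\cite{bg}. It was sharpened in~\cite{pml,layered,ring}, and most recently by Li~\cite{li26}, who proved
\begin{equation}\label{eq:li}
\Psi<\log(I+4)+0.24,\qquad
\Psi\le\log I+(1-\gamma)\log e-\log\log e+O(I^{-1}\log I).
\end{equation}
Here $\gamma$ is Euler's constant, and the constant term of the second bound is optimal. Pairs with $\Psi=0$ are studied in~\cite{cst}. Since \eqref{eq:main} is stated relative to $\Psi$, it strengthens all these upper bounds at once. With $\e=1$ it gives $I(X;Z|Y)\le\log(I+1)+3.24$ and $H(Z)\le\log|\Yc|+12$. With $\e=1/I$ it preserves the second bound in \eqref{eq:li}, including its error term, with $H(Z)\le\log d+2\log I+12$.

Less is known about the seed. The closest results we know are \eqref{eq:card} and a bound in~\cite{harsha}, which uses $O(\log(|\Xc||\Yc|))$ shared bits at a cost of $O(\log\log(|\Xc|+|\Yc|))$ in communication. Both grow with $|\Xc|$. Minimizing $H(Z)$ alone is the minimum entropy coupling problem~\cite{cgv,limec,sy}, which places no requirement on $H(Y|Z)$. For memoryless channels, the trade-off between the \emph{rates} of communication and common randomness is studied in~\cite{cuff,yutan,yu}, with private randomness allowed.

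Our construction starts from Newman's idea~\cite{newman} of replacing a seed by a fixed list of samples of it. Such a list reproduces the channel only approximately. We make it exact by rejection sampling with quotas, using a dyadic seed in the spirit of Knuth and Yao~\cite{ky}.

Section~\ref{sec:main} states the upper bounds and outlines the construction. Section~\ref{sec:sim} applies them to channel simulation, and Section~\ref{sec:lower} gives the matching lower bounds. Complete proofs are in the Appendix.

\subsection*{Notation}
Logarithms are to base 2, and $[n]=\{1,\dots,n\}$. Throughout, $I<\infty$, $X$ lies in a Polish space, and $Y$ is discrete with conditional pmf $p(y|x)$. Discreteness loses nothing here. If $H(Z)<\infty$, then almost every conditional law of $Y$ is discrete, and $I<\infty$ makes its atoms atoms of $\P_Y$.

\section{Functional Representation with a Short Seed}\label{sec:main}

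\begin{thm}[SFRL with a short seed]\label{thm:main}
Suppose that each $p(\cdot|x)$ has at most $d$ nonzero entries. For every $0<\e\le1$ there is a functional representation of $(X,Y)$ with
\[
I(X;Z|Y)\le\Psi(X\to Y)+\e,\qquad H(Z)\le\log d+2\log(1/\e)+12 .
\]
If $\Xc$ and $\Yc$ are finite, it can be chosen to satisfy \eqref{eq:card} as well.
\end{thm}

This follows from a reduction that shortens the seed of any given representation. For integers $j\ge0$, let
\[
\Gamma_j=\esssup_x\sum_y\min\{p(y|x),2^{-j}\}.
\]
The sequence $\Gamma_j$ is nonincreasing, and $\Gamma_j\ge2^{-j}$. Under the hypothesis of Theorem~\ref{thm:main}, $\Gamma_j\le d\,2^{-j}$.

\begin{thm}[Seed reduction]\label{thm:red}
Suppose that $\sum_j\Gamma_j<\infty$ and $\Gamma_k\le1/2$. Given any representation $Y=g_0(X,G)$, there is a representation $Y=g(X,Z)$ in which all probabilities of $Z$ are powers of two and
\[
H(Y|Z)\le H(Y|G)+8\pi(\log e)\sqrt{\Gamma_k},\qquad H(Z)\le k+3\sum_{j\ge k}\Gamma_j .
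\]
\end{thm}

\begin{rem}
Summability is necessary for any seed of finite entropy to exist. Indeed, almost every $p(\cdot|x)$ arises by merging atoms of $Z$, so $\Gamma_j\le\sum_z\min\{p_Z(z),2^{-j}\}$. Summing over $j$ gives $\sum_j\Gamma_j\le H(Z)+3$.
\end{rem}

\begin{rem}
The \emph{cardinality} of the seed cannot be made independent of $|\Xc|$. The channels representable with $m$ seed values form a finite union of polytopes of dimension less than $m$. Hence almost every channel requires $|\Zc|\ge|\Xc|(|\Yc|-1)+1$. This is why we measure the seed by its entropy.
\end{rem}

Let $H_\alpha^*$ be the essential supremum over $x$ of the order-$\alpha$ R\'enyi entropy of $p(\cdot|x)$.

\begin{cor}\label{cor:renyi}
If $0\le\alpha<1$, $H_\alpha^*<\infty$ and $0<\e\le1$, then some representation with a dyadic seed has
\[
I(X;Z|Y)\le\Psi+\e,\qquad H(Z)\le H_\alpha^*+\frac{2\log(1/\e)+12}{1-\alpha}.
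\]
\end{cor}

The construction behind Theorem~\ref{thm:red} is the following.

\begin{defn}[Quota representation]\label{def:quota}
Let $r_{k-1}=1$. For $j\ge k$, let $r_j$ be the least multiple of $2^{-j}$ that is at least $2\Gamma_j$. The seed $Z$ has $2^j(r_{j-1}-r_j)$ values of probability $2^{-j}$ for each $j\ge k$. Number these values $1,2,\dots$ so that their probabilities $s_1,s_2,\dots$ are nonincreasing.

Let the codebook $\omega=(G_{z,t})_{z,t\ge1}$ consist of i.i.d.\ copies of $G$. Given $x$, start with the quotas $R_1(y)=p(y|x)$. For $z=1,2,\dots$, set
\begin{align*}
\Ac_z&=\{y:R_z(y)\ge s_z\}, &
T_z&=\min\{t:g_0(x,G_{z,t})\in\Ac_z\},\\
Y_z&=g_0(x,G_{z,T_z}), &
R_{z+1}(y)&=R_z(y)-s_z\one\{y=Y_z\}.
\end{align*}
Finally, put $g_\omega(x,z)=Y_z$.
\end{defn}

\begin{example}
Let $p(\cdot|x)$ be uniform on $d$ symbols, with $d\ll2^k$. Each symbol has room for about $2^k/d$ seed values, and independent sampling misses this number by about $\sqrt{2^k/d}$. One therefore expects quotas to run out only during the last $\sqrt{d2^{-k}}$ fraction of the process. This suggests the square root in Theorem~\ref{thm:red}.
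\end{example}

\begin{IEEEproof}[Sketch of the proof of Theorem~\ref{thm:red}]
No quota is overdrawn and their total tends to zero, so the representation is exact. Acceptance of $G_{z,t}$ depends only on the output it produces. Hence the accepted copy has the same joint law with $(X,Y)$ as $G$, which gives
\[
H(Y|Z,\omega)\le H(Y|G)+H(T_Z|Z).
\]
A drift estimate for $\sum_yR_z(y)^2/p(y|x)$ yields $\E T_z\le1+16\Gamma_k/\rho_z^2$, where $\rho_z=\P\{Z\ge z\}$. Integrating the entropy of a geometric variable with this mean bounds $H(T_Z|Z)$. We then fix a good codebook. Appendix~\ref{app:red} gives the complete proof.
\end{IEEEproof}

\section{One-shot Channel Simulation}\label{sec:sim}

In exact channel simulation~\cite{harsha,sfrl}, an encoder who sees $X$ sends a prefix-free message to a decoder, who must produce $Y$ with the prescribed conditional law. Let the two share the seed of Corollary~\ref{cor:renyi} with $\alpha=0$. The encoder computes $Y=g(X,Z)$ and describes it with a Shannon code for its pmf given $Z$. By \eqref{eq:id}, the expected length is at most
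\[
I+\Psi+1+\e .
\]
Since $Z$ is dyadic, it is generated from $H(Z)\le\log d+2\log(1/\e)+12$ shared fair bits on average. Neither party uses private randomness.

For memoryless channels, the seed can also have the least possible rate.

\begin{cor}
Let $(X_i,Y_i)$ be i.i.d.\ copies of a pair with finite alphabets, and let $H_{\max}=\max_{x:\,p_X(x)>0}H(Y|X=x)$. There are representations of $(X^n,Y^n)$ with
\[
I(X^n;Z|Y^n)\le\Psi(X^n\to Y^n)+1/n,\qquad H(Z)\le nH_{\max}+O(\sqrt{n\log n}).
\]
Every representation has $H(Z)\ge nH_{\max}$.
\end{cor}
\begin{IEEEproof}
R\'enyi entropy is additive over products and, for a fixed finite pmf, smooth in $\alpha$. So the block channel has $H_\alpha^*\le nH_{\max}+O(n(1-\alpha))$ for $1/2\le\alpha<1$. Apply Corollary~\ref{cor:renyi} with $\e=1/n$ and $1-\alpha=\sqrt{(\log n)/n}$. The lower bound holds because $g(x^n,Z)$ is a function of $Z$ for every fixed $x^n$.
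\end{IEEEproof}

\section{Lower Bounds on $H(Z)$}\label{sec:lower}

We now show that Theorem~\ref{thm:main} is optimal up to its additive constant.

\begin{prop}\label{prop:part}
For every integer $d\ge4$ and every $0<\e\le1$, there is a finite pair $(X,Y)$, with at most $d$ possible outputs for each input, such that every representation with $I(X;Z|Y)\le\Psi+\e$ has
\[
H(Z)\ge\log d+2\log(1/\e)-23 .
\]
\end{prop}

Here $X$ is a random partition and $Y$ is the block containing a random point. We show that every nearly optimal rule is close to one that selects the block of a fixed point. This statement resembles Kalai's quantitative Arrow theorem~\cite{kalai}. We derive it from the linearity test of~\cite{blr}, using the Fourier argument of~\cite{bchks}. The proof is in Appendix~\ref{app:part}.

The output alphabet of that example is much larger than $d$. The next result shows that the same seed entropy is needed when the whole alphabet is restricted.

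\begin{prop}\label{prop:subset}
Let $0<\e\le1$ and $n\ge\e^{-2}$. Let $X$ be a uniformly random subset of $[n]$. Let $Y$ be uniform on $X$, with $Y=0$ if $X$ is empty. Every representation with $I(X;Z|Y)\le\Psi+\e$ has
\[
H(Z)\ge\log|\Yc|+2\log(1/\e)-28 .
\]
\end{prop}

The optimal rules for this channel are the min-wise rules of~\cite{broder}. Their optimality for exchangeable random subsets was shown by majorization in~\cite{li26}. We need a stable version, which is proved along with the proposition in Appendix~\ref{app:subset}.

\begin{rem}
We do not determine the worst case for $d\in\{2,3\}$, or in terms of $|\Yc|$ when $\e$ is much smaller than $|\Yc|^{-1/2}$. The lower bounds concern functional representations, and do not cover simulation protocols with private randomness.
\end{rem}

\appendix

\subsection{Proof of Theorem~\ref{thm:red}}\label{app:red}

\emph{The seed.} For $j\ge k$, the number $r_{j-1}$ is a multiple of $2^{-j}$ and is at least $2\Gamma_j$. Hence $r_j\le r_{j-1}$. Also $0<r_j\le2\Gamma_j+2^{-j}\le3\Gamma_j\to0$. So Definition~\ref{def:quota} specifies a probability distribution, and
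\[
H(Z)=k+\sum_{j\ge k}r_j\le k+3\sum_{j\ge k}\Gamma_j .
\]
Let $\rho_z=\sum_{z'\ge z}s_{z'}$. When $s_z=2^{-j}$, write $\gamma_z=\Gamma_j$. Then
\begin{equation}\label{eq:slack}
\gamma_z\le\Gamma_k,\qquad \rho_z\ge r_j\ge2\gamma_z .
\end{equation}

\emph{Exactness.} Fix $x$ outside a null set, so that $g_0(x,G)\sim p(\cdot|x)$ and the bounds defining all $\Gamma_j$ hold at $x$. Write $p(y)=p(y|x)$, and restrict all sums to $p(y)>0$. As long as the process is defined,
\[
0\le R_z(y)\le p(y),\qquad \sum_yR_z(y)=\rho_z .
\]
Put $a_z=\sum_{y\in\Ac_z}p(y)$ and $m_z=\sum_{y\in\Ac_z}R_z(y)$. If $y\notin\Ac_z$, then $R_z(y)\le\min\{p(y),s_z\}$. If $y\in\Ac_z$, then $s_z=\min\{p(y),s_z\}$. Therefore
\begin{equation}\label{eq:quota}
(\rho_z-m_z)+s_z|\Ac_z|\le\gamma_z .
\end{equation}
In particular $a_z\ge m_z\ge\rho_z-\gamma_z>0$. By induction, every $T_z$ is almost surely finite. Since $\rho_z\to0$, all quotas tend to zero, and so almost surely
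\begin{equation}\label{eq:exact}
\sum_{z:\,Y_z=y}s_z=p(y)\quad\text{for all }y .
\end{equation}

\emph{The number of trials.} Let $\chi_z=\sum_yR_z(y)^2/p(y)$, so that $\chi_z\le1$ and $\chi_1=\rho_1^2=1$. Let $\mathcal F_z$ be generated by the rows of $\omega$ before row $z$. Given $\mathcal F_z$, the variable $T_z$ is geometric with mean $1/a_z$, and $Y_z=y$ with probability $p(y)/a_z$ for $y\in\Ac_z$. Hence
\begin{align*}
\E[\chi_{z+1}-\chi_z\,|\,\mathcal F_z]
&=-\frac{2s_zm_z-s_z^2|\Ac_z|}{a_z}\\
&\le-2s_zm_z+s_z^2|\Ac_z|\\
&\le-2s_z\rho_z+2s_z\Gamma_k .
\end{align*}
The first inequality uses $m_z\ge s_z|\Ac_z|$ and $a_z\le1$. The second uses \eqref{eq:quota} and \eqref{eq:slack}. Since $\rho_{z+1}^2-\rho_z^2\ge-2s_z\rho_z$, summation gives
\[
\E\chi_z\le\rho_z^2+2\Gamma_k .
\]
By the Cauchy--Schwarz inequality, $m_z^2\le a_z\chi_z$. Consequently
\begin{equation}\label{eq:trials}
\E T_z=\E\frac1{a_z}\le\frac{\rho_z^2+2\Gamma_k}{(\rho_z-\gamma_z)^2}
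\le1+\frac{4\Gamma_k}{(\rho_z-\gamma_z)^2}\le1+\frac{16\Gamma_k}{\rho_z^2},
\end{equation}
where we used $\rho_z^2-(\rho_z-\gamma_z)^2\le2\gamma_z$ and \eqref{eq:slack}.

\emph{The conditional entropy.} Now let $X,Z,\omega$ be independent. Put $Y=g_\omega(X,Z)$, $T=T_Z$ and $G^*=G_{Z,T}$. By \eqref{eq:exact}, $(X,Y)$ has the required law.

Condition on $X=x$, $Z=z$ and $\mathcal F_z$. Then $G^*$ is distributed as $G$ conditioned on $g_0(x,G)\in\Ac_z$. If we also condition on $Y=y$, it is distributed as $G$ conditioned on $g_0(x,G)=y$. This last law depends only on $(x,y)$. Thus $(X,Y,G^*)$ has the law of $(X,g_0(X,G),G)$, and $H(Y|G^*)$ equals the conditional entropy $H(Y|G)$ of the given representation. Since $G^*$ is a function of $(Z,\omega,T)$,
\[
H(Y|Z,\omega)\le H(T|Z,\omega)+H(Y|Z,\omega,T)\le H(T|Z)+H(Y|G).
\]

A positive integer random variable with mean at most $1+\mu$ has entropy at most
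\[
\phi(\mu)=\log(1+\mu)+\mu\log(1+1/\mu),
\]
and $\phi$ is increasing. The intervals $(\rho_z-s_z,\rho_z]$ partition $(0,1]$, so \eqref{eq:trials} gives
\[
H(T|Z)\le\sum_zs_z\,\phi\Big(\frac{16\Gamma_k}{\rho_z^2}\Big)
\le4\sqrt{\Gamma_k}\int_0^\infty\phi(u^{-2})\,du=8\pi(\log e)\sqrt{\Gamma_k}.
\]
Here we used $\int_0^\infty\ln(1+u^{-2})\,du=\int_0^\infty u^{-2}\ln(1+u^2)\,du=\pi$.

By Fubini's theorem, for almost every $\omega$ the identity \eqref{eq:exact} holds for almost every $x$. Each such $\omega$ gives a representation $(Z,g_\omega)$. At least one of them has conditional entropy no larger than the average $H(Y|Z,\omega)$. \hfill$\blacksquare$

\subsection{Proofs of Corollary~\ref{cor:renyi} and Theorem~\ref{thm:main}}

For $p>0$ we have $\min\{p,s\}\le p^\alpha s^{1-\alpha}$, so $\Gamma_j\le2^{-(1-\alpha)(j-H_\alpha^*)}$. Take
\[
k=\Big\lceil H_\alpha^*+\frac{2\log(37/\e)}{1-\alpha}\Big\rceil .
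\]
Then $\Gamma_k\le(\e/37)^2$. Since $1-2^{-t}\ge t/2$ on $[0,1]$, we also have $3\sum_{j\ge k}\Gamma_j\le0.01/(1-\alpha)$.

Apply Theorem~\ref{thm:red} to a representation with $I(X;G|Y)\le\Psi+\e/100$. As $8\pi\log e<36.3$, identity \eqref{eq:id} gives $I(X;Z|Y)\le\Psi+\e$. As $2\log37<10.42$, the bound on $H(Z)$ follows. This proves the corollary, and its case $\alpha=0$ gives the two inequalities of Theorem~\ref{thm:main}.

For finite alphabets, replace $Z$ by the random function $g(\cdot,Z)\in\Yc^{\Xc}$. This preserves $H(Y|Z)$ and does not increase $H(Z)$. The pmfs on $\Yc^{\Xc}$ that give the same channel and the same $H(Y|Z)$ form a polytope, cut out of the nonnegative orthant by $|\Xc|(|\Yc|-1)+2$ linear equations. Entropy is concave, so it is minimized at a vertex. A vertex has at most that many nonzero entries, which gives \eqref{eq:card}. \hfill$\blacksquare$

\subsection{Two Tools for the Lower Bounds}

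In both lower bounds we may assume that $H(Z)<\infty$, so that $Z$ is discrete. We use the standard estimate~\cite[Lemma~17.5.1]{ct}
\begin{equation}\label{eq:binom}
\P\{\mathrm{Bin}(N,q)=Nq\}\ge\frac1{\sqrt{8Nq(1-q)}}\qquad(0<q<1,\ Nq\in\mathbb Z),
\end{equation}
and the following lemma.

\begin{lem}\label{lem:tail}
Suppose that $p_Z(z)\le1/L$ for all $z$, and let $\Hc_m=\{z:p_Z(z)\ge1/(mL)\}$. If $\P\{Z\in\Hc_m\}\le\theta\sqrt m$ for every integer $m\ge1$, then
\[
H(Z)\ge\log L+2\log(1/\theta)-4 .
\]
\end{lem}
\begin{IEEEproof}
The variable $V=-\log(Lp_Z(Z))$ is nonnegative. Taking $m=\lceil2^t\rceil$ gives $\P\{V\le t\}\le\theta2^{(t+1)/2}$ for $t\ge0$. Let $t_0=2\log(1/\theta)-1$. The claim is trivial if $t_0\le0$. Otherwise
\[
H(Z)-\log L=\E V\ge\int_0^{t_0}\big(1-\theta2^{(t+1)/2}\big)\,dt\ge t_0-2\log e .
\]
\end{IEEEproof}

\subsection{Proof of Proposition~\ref{prop:part}}\label{app:part}

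It suffices to treat $d=2^r\ge4$ with the constant 22, since rounding $d$ down to a power of two costs at most one bit. Let $\Gc=\mathbb F_2^r$, and let $n\ge d/\e^2$ be a multiple of $d$. Let $X$ be uniform on $\Gc^n$, and put
\[
S_c=S_c(X)=\{i:X_i=c\},\qquad c\in\Gc .
\]
The nonempty sets $S_c$ are the \emph{blocks} of $X$. Let $Y=S_{X_J}$, where $J$ is uniform on $[n]$ and independent of $X$. Thus $p(S|x)=|S|/n$ for each of the at most $d$ blocks of $x$. Given $(X,Y)$, the index $J$ is uniform on $Y$. So the seed $J$ shows that $\Psi=0$.

Call $f:\Gc^n\to\Gc$ a \emph{rule} if $S_{f(x)}(x)$ is always nonempty. Define $b_f(\emptyset)=0$ and
\[
b_f(S)=\P\{S_{f(X)}=S\,|\,S\text{ is a block of }X\},\qquad
\delta(f)=\E\big[1-b_f(S_{f(X)})\big].
\]
Any representation has the form $Y=S_{f_Z(X)}$ for rules $f_z$. Given $Y=S$, the input is uniform over the inputs that have $S$ as a block. Given also $Z=z$, it is uniform over a fraction $b_{f_z}(S)$ of them. Hence
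\begin{equation}\label{eq:loss}
I(X;Z|Y)=\E\log\frac1{b_{f_Z}(Y)}\ge\E\,\delta(f_Z).
\end{equation}

\begin{lem}\label{lem:dict}
For every rule $f$ there is an $i\in[n]$ with $\P\{f(X)\ne X_i\}\le96\,\delta(f)$.
\end{lem}
\begin{IEEEproof}
Write $b=b_f$ and $\delta=\delta(f)$. We may assume that $\delta<1/96$. By the definition of $b$, we have $\sum_c\E\,b(S_c)=1$. It follows that
\begin{equation}\label{eq:l1}
\sum_c\E\big|\one\{f(X)=c\}-b(S_c)\big|=2\delta .
\end{equation}

\emph{Step 1: each bit of $f$ nearly depends only on the corresponding bits of $X$.} Fix a nonzero linear map $\lambda:\Gc\to\mathbb F_2$, and write $\lambda X=(\lambda X_i)_{i\in[n]}$. For $v\in\mathbb F_2$, let
\[
F_v(X)=\sum_{c:\,\lambda c=v}b(S_c),\qquad \eta_v=\E\big|\one\{\lambda f(X)=v\}-F_v(X)\big| .
\]
By \eqref{eq:l1}, $\eta_0+\eta_1\le2\delta$.

Let $X''$ be a conditionally independent copy of $X$ given $\lambda X$. Let $X'$ agree with $X$ where $\lambda X_i=0$, and with $X''$ elsewhere. All three are uniform, and $F_0(X)=F_0(X')$ and $F_1(X')=F_1(X'')$. Therefore
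\[
\P\{\lambda f(X)\ne\lambda f(X'')\}\le2\eta_0+2\eta_1\le4\delta .
\]
Now $X''$ can be generated from $\lambda X$ and independent randomness. Fixing that randomness gives $u_\lambda:\mathbb F_2^n\to\mathbb F_2$ with $\P\{\lambda f(X)\ne u_\lambda(\lambda X)\}\le4\delta$.

\emph{Step 2: $f$ is nearly affine.} For distinct nonzero $\lambda,\mu$, the vectors $A=\lambda X$ and $A'=\mu X$ are independent and uniform. With probability at least $1-12\delta$,
\[
u_\lambda(A)+u_\mu(A')=u_{\lambda+\mu}(A+A').
\]
Expand $U_\lambda=(-1)^{u_\lambda}$ in the characters of $\mathbb F_2^n$, indexed by $K\subseteq[n]$. By Cauchy--Schwarz and Parseval's identity,
\[
1-24\delta\le\sum_K\hat U_\lambda(K)\hat U_\mu(K)\hat U_{\lambda+\mu}(K)\le\max_K|\hat U_\lambda(K)| .
\]
So $u_\lambda$ differs from an affine function with probability at most $12\delta$. Hence $\lambda f$ differs with probability at most $16\delta$ from some function
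\[
\ell_\lambda(x)=v_\lambda+\sum_{i\in K_\lambda}\lambda x_i .
\]

The affine function $\ell_\lambda+\ell_\mu+\ell_{\lambda+\mu}$ is nonzero with probability at most $48\delta<1/2$, so it vanishes identically. Its linear part shows that all $K_\lambda$ equal one set $K$. Its constant part shows that $v_\lambda=\lambda c_0$ for some $c_0\in\Gc$. Thus $\ell_\lambda=\lambda f^\circ$, where $f^\circ(x)=c_0+\sum_{i\in K}x_i$. Each nonzero element of $\Gc$ is mapped to 1 by at least half of the nonzero $\lambda$. Averaging over $\lambda$ gives
\[
\P\{f(X)\ne f^\circ(X)\}\le32\delta .
\]

\emph{Step 3: $f^\circ$ is a coordinate.} By \eqref{eq:l1} and Step 2,
\begin{equation}\label{eq:l1b}
\sum_c\E\big|\one\{f^\circ(X)=c\}-b(S_c)\big|\le66\delta<3/4 .
\end{equation}
If $K$ is empty, the left side is $2(1-1/d)$, because $\E\,b(S_c)=1/d$ for every $c$. So $K$ is nonempty.

On the event $K\not\subseteq S_c$, some coordinate in $K$ is conditionally uniform on $d-1$ values, independently of the others. There $\P\{f^\circ(X)=c\,|\,S_c\}\le1/3$. A Bernoulli variable with mean $q\le1/2$ has $L^1$ distance at least $q$ from every constant. So the left side of \eqref{eq:l1b} is at least $\P\{K\not\subseteq S_{f^\circ(X)}\}$. This probability is at least $1-1/d\ge3/4$ if $|K|\ge2$. It equals 1 if $|K|=1$ and $c_0\ne0$. Hence $f^\circ(x)=x_i$ for some $i$.
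\end{IEEEproof}

Now suppose that $I(X;Z|Y)\le\e$. Let $i(z)$ be the index that Lemma~\ref{lem:dict} gives for $f_z$, and put $Y^\circ=S_{X_{i(Z)}}$. By \eqref{eq:loss}, $\P\{Y\ne Y^\circ\}\le96\e$.

An input with $d$ blocks of equal size shows that $p_Z(z)\le1/d$ for all $z$. We apply Lemma~\ref{lem:tail} with $L=d$. Let $md\le n$. Since $|\Hc_m|\le md$, there is a set $B\subseteq[n]$ of size $md$ that contains $i(z)$ for all $z\in\Hc_m$.

The size of $S_{X_i}\cap B$ is $\mathrm{Bin}(md,1/d)$ for $i\notin B$, and $1+\mathrm{Bin}(md-1,1/d)$ for $i\in B$. Thus
\[
\P\{|S_{X_i}\cap B|>m\}=\beta+\kappa\one\{i\in B\}
\]
for some $\beta$ that does not depend on $i$, where, by \eqref{eq:binom},
\[
\kappa=\Big(1-\frac1d\Big)\P\{\mathrm{Bin}(md-1,1/d)=m\}
=\Big(1-\frac1d\Big)\P\{\mathrm{Bin}(md,1/d)=m\}\ge\frac1{4\sqrt m}.
\]
Comparing the events $|Y^\circ\cap B|>m$ and $|Y\cap B|>m$ gives
\[
\kappa\big(\P\{i(Z)\in B\}-md/n\big)\le96\e .
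\]
Since $md/n\le\sqrt{md/n}\le\e\sqrt m$, we obtain $\P\{Z\in\Hc_m\}\le385\e\sqrt m$. For $md>n$ this bound is trivial. Lemma~\ref{lem:tail} completes the proof, as $2\log385+4<22$. \hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{prop:subset}}\label{app:subset}

Let $f$ be a map with $f(\emptyset)=0$ and $f(x)\in x$ for $x\ne\emptyset$, and let $q$ be the pmf of $f(X)$. List $[n]$ as $\sigma_1,\dots,\sigma_n$ in nonincreasing order of $q$. For nonempty $X$, let $M$ be the first $j$ with $\sigma_j\in X$, and put $f^\circ(X)=\sigma_M$. Set $f^\circ(\emptyset)=0$.

The pmf $q^\circ$ of $f^\circ(X)$ has $q^\circ(\sigma_j)=2^{-j}$, so its entropy $h_n$ does not depend on the order. We have
\begin{equation}\label{eq:decomp}
\Delta(f):=H(f(X))-h_n=D(q^\circ\|q)+\E\log\frac{q(f^\circ(X))}{q(f(X))},
\end{equation}
and the ratio in the last term is always at least 1. Thus $\Delta(f)\ge0$. A uniformly random order gives a representation with $H(Y|Z)=h_n$. By \eqref{eq:id}, every representation $Y=f_Z(X)$ therefore satisfies
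\[
I(X;Z|Y)-\Psi=\E\,\Delta(f_Z).
\]

\emph{Stability.} We claim that
\begin{equation}\label{eq:stab}
\P\{f(X)\ne f^\circ(X)\}\le65\,\Delta(f).
\end{equation}
Call $j<n$ \emph{flat} if $\sqrt{q(\sigma_{j+1})}\ge0.95\sqrt{q(\sigma_j)}$. For flat $j$, the formula for the distance from a point to a half-plane gives
\[
\sum_{l\in\{j,j+1\}}\Big(\sqrt{q(\sigma_l)}-2^{-l/2}\Big)^2\ge\frac{(0.95-2^{-1/2})^2}{1+0.95^2}\,2^{-j}\ge0.031\cdot2^{-j}.
\]
Relative entropy is at least $\sum_y(\sqrt{q^\circ(y)}-\sqrt{q(y)})^2$, and each $l$ occurs for at most two values of $j$. Hence $\P\{M\text{ is flat}\}\le65\,D(q^\circ\|q)$.

If $f(X)\ne f^\circ(X)$, then $M<n$ and $q(f(X))\le q(\sigma_{M+1})$. When $M$ is not flat, the logarithm in \eqref{eq:decomp} is then at least $-2\log0.95>1/7$. Adding the two cases proves \eqref{eq:stab}.

\emph{Heavy seed values.} Suppose that $I(X;Z|Y)\le\Psi+\e$. Let $\sigma(z)$ be the order associated with $f_z$, and put $Y^\circ=f_Z^\circ(X)$. Then $\P\{Y\ne Y^\circ\}\le65\e$.

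Call $z$ \emph{good} if $\P\{f_z(X)\ne f_z^\circ(X)\}\le1/8$. By Markov's inequality, $Z$ is not good with probability at most $520\e$. A good $z$ has $\P\{f_z(X)=\sigma_2(z)\}\ge1/8$. So for each $y\in[n]$,
\begin{equation}\label{eq:second}
\P\{Z\text{ is good},\ \sigma_2(Z)=y\}\le8\,\P\{Y=y\}\le8/n .
\end{equation}

The input $x=[n]$ shows that $p_Z(z)\le1/n$. We apply Lemma~\ref{lem:tail} with $L=n$, and first take $9m<n$. By \eqref{eq:second}, at most $8m$ good values $z\in\Hc_m$ have $\sigma_2(z)=y$. Choose a set $B_y\subseteq[n]\setminus\{y\}$ of size $8m+1$ that contains $\sigma_1(z)$ for all of them. Define
\[
\psi_y(x)=\begin{cases}+1,&|x\cap B_y|\le4m,\\-1,&\text{otherwise},\end{cases}
\qquad\psi_0=0 .
\]
The variable $\psi_y(X)$ has mean zero and is independent of the event $y\in X$. Hence $\E\sum_{y\in X}\psi_y(X)=0$, and
\[
\E\,\psi_Y(X)=\E\Big[\one\{X\ne\emptyset\}\Big(\frac1{|X|}-\frac2n\Big)\sum_{y\in X}\psi_y(X)\Big]
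\le\E\Big|1-\frac{2|X|}n\Big|\le\frac1{\sqrt n}\le\e .
\]
It follows that $\E\,\psi_{Y^\circ}(X)\le131\e$.

On the other hand, fix $z$. Conditioning on $M=j$ puts $\sigma_j$ in $X$, excludes $\sigma_1,\dots,\sigma_{j-1}$, and leaves the other elements uniformly random. Excluding elements can only increase $\psi_{\sigma_j}$, so its conditional mean is nonnegative.

Suppose also that $z\in\Hc_m$ is good and $j=2$. Then exactly one element of $B_{\sigma_2}$ is excluded. By \eqref{eq:binom}, the conditional mean is $\P\{\mathrm{Bin}(8m,1/2)=4m\}\ge1/(4\sqrt m)$. Since $\P\{M=2\}=1/4$,
\[
\E\,\psi_{Y^\circ}(X)\ge\frac{\P\{Z\in\Hc_m,\ Z\text{ is good}\}}{16\sqrt m}.
\]
Combining these estimates,
\[
\P\{Z\in\Hc_m\}\le16\cdot131\,\e\sqrt m+520\e\le2616\,\e\sqrt m .
\]
For $9m\ge n$ this bound is trivial, because $\e\sqrt m\ge1/3$. Lemma~\ref{lem:tail} gives $H(Z)\ge\log n+2\log(1/\e)-27$. Since $|\Yc|=n+1\le2n$, the proposition follows. \hfill$\blacksquare$

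\begin{thebibliography}{99}
\bibitem{egk} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.
\bibitem{sfrl} C. T. Li and A. El Gamal, ``Strong functional representation lemma and applications to coding theorems,'' \emph{IEEE Trans. Inf. Theory}, 2018; arXiv:1701.02827.
\bibitem{harsha} P. Harsha, R. Jain, D. McAllester, and J. Radhakrishnan, ``The communication complexity of correlation,'' \emph{IEEE Trans. Inf. Theory}, 2010.
\bibitem{bg} M. Braverman and A. Garg, ``Public vs private coin in bounded-round information,'' in \emph{Proc. ICALP}, 2014.
\bibitem{pml} C. T. Li and V. Anantharam, ``A unified framework for one-shot achievability via the Poisson matching lemma,'' arXiv:1812.03616.
\bibitem{layered} C. T. Li, ``Discrete layered entropy, conditional compression and a tighter strong functional representation lemma,'' arXiv:2501.13736.
\bibitem{ring} S. Hill, F. Alajaji, T. Linder, and G. Flamich, ``Rejection sampling is optimal for relative entropy coding,'' arXiv:2604.23076.
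\bibitem{li26} C. T. Li, ``The optimal constant for one-shot channel simulation and strong functional representation lemma,'' arXiv:2611.13397.
\bibitem{cst} S. E. Coban, Y. Y. Shkel, and E. Telatar, ``Structure and complexity of perfect functional representations,'' arXiv:2611.25094.
\bibitem{cgv} F. Cicalese, L. Gargano, and U. Vaccaro, ``Minimum-entropy couplings and their applications,'' arXiv:1901.07530.
\bibitem{limec} C. T. Li, ``Efficient approximate minimum entropy coupling of multiple probability distributions,'' arXiv:2006.07955.
\bibitem{sy} Y. Y. Shkel and A. K. Yadav, ``Information spectrum converse for minimum entropy couplings and functional representations,'' arXiv:2305.05745.
\bibitem{cuff} P. Cuff, ``Distributed channel synthesis,'' arXiv:1208.4415.
\bibitem{yutan} L. Yu and V. Y. F. Tan, ``Exact channel synthesis,'' arXiv:1810.13246.
\bibitem{yu} L. Yu, ``Exact common information and exact channel synthesis for correlated discrete sources,'' arXiv:2609.24120.
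\bibitem{newman} I. Newman, ``Private vs.\ common random bits in communication complexity,'' \emph{Inf. Process. Lett.}, 1991.
\bibitem{ky} D. E. Knuth and A. C. Yao, ``The complexity of nonuniform random number generation,'' in \emph{Algorithms and Complexity: New Directions and Recent Results}. Academic Press, 1976.
\bibitem{kalai} G. Kalai, ``A Fourier-theoretic perspective on the Condorcet paradox and Arrow's theorem,'' \emph{Adv. Appl. Math.}, 2002.
\bibitem{blr} M. Blum, M. Luby, and R. Rubinfeld, ``Self-testing/correcting with applications to numerical problems,'' \emph{J. Comput. Syst. Sci.}, 1993.
\bibitem{bchks} M. Bellare, D. Coppersmith, J. H{\aa}stad, M. Kiwi, and M. Sudan, ``Linearity testing in characteristic two,'' \emph{IEEE Trans. Inf. Theory}, 1996.
\bibitem{broder} A. Z. Broder, M. Charikar, A. M. Frieze, and M. Mitzenmacher, ``Min-wise independent permutations,'' \emph{J. Comput. Syst. Sci.}, 2000.
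\bibitem{ct} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed. Wiley, 2006.
\end{thebibliography}

\end{document}
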